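\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cosupp}{\operatorname{cosupp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\s}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\IA}{{\mathbb A}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ucI}{\underline{\cI}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tC}{\widetilde{C}}

\begin{document}
\title[Avoiding simple normal crossings: a short proof]
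{A short proof of desingularization avoiding simple normal crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14E15; Secondary 14B05, 14J17, 32S45}
\keywords{resolution of singularities, simple normal crossings, marked ideal,
functoriality}

\begin{abstract}
Bierstone, Da Silva, Milman and Vera Pacheco proved that a hypersurface in
characteristic zero can be transformed functorially to simple normal crossings
by smooth blowings-up, none of which touches a point where the strict transform
and the exceptional divisor already have simple normal crossings. We give a
short proof of the full theorem. Functorial resolution of a marked ideal is used
only through its statement, and the desingularization invariant is replaced by
the rank of a linear map.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
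This article concerns resolution of singularities that leaves simple normal
crossings alone, including those created along the way. Its purpose is to give
a simpler proof of the main theorem of \cite{BDMV}, stated below as Theorem
\ref{thm:main}.

Varieties are defined over a field of characteristic zero and may be reducible.
Smooth ambient varieties have pure dimension, and points are closed points.
Functions vanishing at a point $a$ of a smooth variety are \emph{independent}
at $a$ if they are linearly independent modulo $\fm_a^2$, i.e., if they form
part of a regular system of parameters.

\begin{definitions}\label{def:snc}
Let $Z$ be smooth, let $X$ be an effective divisor on $Z$, and let $E$ be a
finite collection of smooth closed hypersurfaces, its \emph{members}. The pair
$(X,E)$ is \emph{simple normal crossings} (\emph{snc}) at $a$ if local equations
of the irreducible components of $X$ through $a$ (repeated according to
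multiplicity) and of the members of $E$ through $a$ are together independent.
This is an open condition on $a$. We call $E$ an \emph{snc divisor} if
$(\emptyset,E)$ is snc everywhere. A smooth closed subvariety $C$ is \emph{snc
with respect to} such a divisor $E$ if, in suitable regular parameters at each
point of $C$, it is a coordinate subspace and the members of $E$ through the
point are coordinate hypersurfaces.
\end{definitions}

\begin{notation}\label{not:seq}
We consider finite sequences
\begin{equation}\label{eq:seq}
Z = Z_0 \stackrel{\s_1}{\longleftarrow} Z_1 \longleftarrow \cdots
\stackrel{\s_t}{\longleftarrow} Z_t
\end{equation}
of blowings-up with smooth centres $C_j \subset Z_j$. The strict transform of
$X$ in $Z_j$ is denoted by $X_j$. Starting from $E_0=E$, we form $E_{j+1}$ by
adjoining $\s_{j+1}^{-1}(C_j)$ to the strict transforms of the members of $E_j$.
If $E_j$ is ordered, the new member comes last. Recall that $E_{j+1}$ is an snc
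divisor when $E_j$ is one and $C_j$ is snc with respect to it.

Empty members, and blowings-up with empty centre, are always discarded.
Blowing up a nonempty divisor does count as a step. A rule that assigns a
sequence \eqref{eq:seq} to given data is \emph{functorial} for a smooth morphism
$\vp: W \to Z$ if it assigns the pulled-back sequence to the pulled-back data.
Without qualification, ``functorial'' refers to all smooth morphisms.
\end{notation}

\begin{theorem}[{\cite[Thm.\,1.4]{BDMV}}]\label{thm:main}
To every hypersurface $X$ in a smooth variety $Z$ and every snc divisor $E$ on
$Z$, one can assign a sequence \eqref{eq:seq}, with each centre $C_j$ contained
in $X_j$ and snc with respect to $E_j$, so that:
\begin{enumerate}
\item $(X_t,E_t)$ is snc everywhere;
\item $C_j$ contains no point at which $(X_j,E_j)$ is snc, for any $j$;
\item the assignment is functorial for those smooth morphisms which preserve,
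at each point, the number of irreducible components of $X$.
\end{enumerate}
No ordering of $E$ or of the components of $X$ is involved.
\end{theorem}

An earlier approach is in \cite[\S12]{BMinv}. Versions in which only the snc
points of the original pair are protected are due to Szab\'o \cite{Sz},
Koll\'ar \cite{Kolog}, and Bierstone and Milman \cite[Thm.\,3.4]{BMmin}. Recent
work \cite{AT,BBB,Wnc} preserves all normal crossings points, but it uses
weighted blowings-up and stacks, so it does not provide a sequence
\eqref{eq:seq}.

The proof in \cite{BDMV} works inside the resolution algorithm. It finds the
values of the desingularization invariant at snc points, derives normal forms at
these values, simplifies them by ``cleaning'', and redefines the invariant over
the cleaning blowings-up. We need none of these steps, and no coefficient or
companion ideals. The only resolution theorem quoted is the standard Theorem
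\ref{thm:marked}.

Our argument is as follows. Let $p$ be the largest order of $X$ at a non-snc
point. Points of order $p$ lying on fewer than $p$ components are removed by
Theorem \ref{thm:marked}. At the other points of order $p$, we replace the
equation $f_1\cdots f_p$ of $X$ by the ideal $(f_1,\ldots,f_p)$. The snc
condition says that the linear parts of this ideal have rank $p$ modulo $E$
(Section \ref{sec:char}). The rank of any ideal can be raised to $p$ by blowing
up only points where it is less than $p$, because restriction to a member of $E$
preserves the rank, while restriction to a maximal contact hypersurface lowers
it by one (Section \ref{sec:raise}).

The closest earlier argument is Koll\'ar's \cite[Prop.\,6]{Kolog}. Our Lemma
\ref{lem:one} consists of his Steps 6.i and 6.ii, carried out for an arbitrary
ideal. His procedure depends on an ordering of the components of $X$, as he
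points out in \cite[\P7]{Kolog}, and it need not satisfy (2). (For
$x(y^2-x^3)=0$, with the line taken first, its second centre is the snc point
where the line meets the exceptional curve.) We obtain (2) and (3) by treating
one order $p$ at a time and using the ideal $(f_1,\ldots,f_p)$. That ideal, and
the semicontinuity argument in Lemma \ref{lem:char}, also occur in
\cite[Lemma 3.5, Rmk.\,4.1]{BDMV}. The rank is the relative local codimension of
Bravo and Villamayor \cite[\S4]{BrV}, who raise it one unit at a time, for weak
transforms, using the invariants of a principalization algorithm. Lemma
\ref{lem:indep} is an order one instance of W{\l}odarczyk's principle that
functoriality makes the choice of maximal contact irrelevant \cite{W},
\cite[\S3.10]{Kobook}. We prove what we use of these ideas.

\section{Marked ideals and the rank}\label{sec:marked}
A \emph{marked ideal} $\ucI = (Z,E,\cI,d)$ consists of a smooth variety $Z$, an
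ordered snc divisor $E$, a coherent ideal $\cI \subset \cO_Z$ and an integer
$d \geq 1$. Set $\cosupp \ucI := \{a : \ord_a \cI \geq d\}$. A smooth closed
centre $C$ is \emph{admissible} for $\ucI$ if it lies in $\cosupp\ucI$ and is
snc with respect to $E$. If $\s: Z' \to Z$ is its blowing-up and
$F = \s^{-1}(C)$, then the \emph{transform} of $\ucI$ is
$$
\ucI' := (Z',E',\cI_F^{-d}\cdot\s^*\cI,d),
$$
with $E'$ as in Notation \ref{not:seq}. Here $\cI_F$ is the ideal of $F$, and
$\s^*\cI$ means $\cI\cdot\cO_{Z'}$. A sequence is admissible if each centre is
admissible for the current transform. Blowing up a component of $Z$ deletes that
component.

\begin{theorem}[{\cite[Thm.\,1.3]{BMfunct}; see also \cite{W,Kobook}}]
\label{thm:marked}
There is a functorial rule which assigns, to every marked ideal $(Z,E,\cI,d)$
with $\cI$ nonzero on each component of $Z$, an admissible sequence whose final
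transform has empty cosupport.
\end{theorem}

\begin{definitions}\label{def:rank}
Let $\ucI = (Z,E,\cI,1)$ and $a \in \cosupp\ucI$. Let $y_1,\ldots,y_q$ be
equations of the members of $E$ through $a$. The \emph{rank} $\rk_a\ucI$ is the
dimension of the image of $\cI_a$ in the vector space
$$
L_a := \fm_a/\left(\fm_a^2 + (y_1,\ldots,y_q)\right).
$$
A \emph{maximal contact hypersurface} for $\ucI$ is a smooth closed hypersurface
$N \subset Z$ such that $\cI_N \subset \cI$ and $(N,E)$ is snc everywhere. If
$N$ is either a member of $E$ or a maximal contact hypersurface, we set
$$
\ucI|_N := (N,\,E|_N,\,\cI\cdot\cO_N,\,1), \qquad
E|_N := \{H\cap N : H \in E,\ H \neq N\}.
$$
\end{definitions}

Thus $\rk_a\ucI \geq 1$ if and only if there is a maximal contact hypersurface
in some neighbourhood of $a$.

\begin{lemma}\label{lem:centre}
A smooth closed subvariety $C$ is snc with respect to an snc divisor $E$ if and
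only if, at each $a \in C$, the equations of those members through $a$ which do
not contain $C$ near $a$ restrict to independent functions on $C$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, the equations of the members containing $C$ near
$a$ are independent, so they extend to a minimal set of generators of
$\cI_{C,a}$. Adjoin functions, including the remaining equations, which restrict
to a regular system of parameters on $C$. This gives the required parameters on
$Z$.
\end{proof}

\begin{lemma}[Restriction]\label{lem:restr}
Let $\ucI = (Z,E,\cI,1)$, and let $N$ be either \textup{(a)} a member of $E$, or
\textup{(b)} a maximal contact hypersurface.
\begin{enumerate}
\item If $a \in N \cap \cosupp\ucI$, then $\rk_a(\ucI|_N)$ equals $\rk_a\ucI$ in
case \textup{(a)}, and $\rk_a\ucI - 1$ in case \textup{(b)}.
\item A smooth centre $C \subset N$ is admissible for $\ucI$ if and only if it
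is admissible for $\ucI|_N$. If so, the strict transform $N'$ is of the same
type \textup{(a)} or \textup{(b)} for $\ucI'$, and
$\ucI'|_{N'} = (\ucI|_N)'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In case (a), restriction does not change $L_a$. In case (b), it divides
$L_a$ by the class of an equation of $N$, which is nonzero and belongs to the
image of $\cI_a$.

(2) The criterion of Lemma \ref{lem:centre} reads the same for $E$, for $E|_N$
and for $E\cup\{N\}$. This gives the equivalence, and shows that $E'\cup\{N'\}$
is an snc divisor. In case (b), moreover,
$\cI_{N'} = \cI_F^{-1}\s^*\cI_N \subset \cI_F^{-1}\s^*\cI$. Finally, $N'\to N$
is the blowing-up of $C$, with exceptional divisor $F\cap N'$. On both $Z$ and
$N$, transforms are computed by pulling back, and then dividing the ideal and
the equations of the members locally containing $C$ by an equation of $F$. So
they commute with restriction.
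\end{proof}

An admissible sequence for $\ucI|_N$ therefore \emph{induces} an admissible
sequence for $\ucI$, with the same centres. This operation commutes with smooth
pull-back. In case (b), the cosupport remains inside the strict transform of $N$
throughout any admissible sequence for $\ucI$.

\begin{example}\label{ex:rank}
Let $\cI = (x,yz)$ on $\IA^3$, with $E=\emptyset$ and $d=1$. The rank is $1$ at
the origin and $2$ on the rest of the cosupport. Blow up the origin. In the
chart $(xy,y,yz)$ the transform is again $(x,yz)$, but now $(y=0)$ is a member
of $E$, so the rank is $1$ along the whole line $(x=y=0)$. Blowing up this line
gives $(x,z)$, of rank $2$. On the maximal contact hypersurface $(x=0)$, we have
blown up a double point and then the exceptional curve.
\end{example}

\section{Characterization of simple normal crossings by the rank}
\label{sec:char}
In this section, $p\geq 1$, $X$ is an effective divisor on $Z$ of order at most
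$p$ at every point, and $E$ is an ordered snc divisor.

\begin{definition}\label{def:sum}
Among the points where $X$ has order $p$, let $\Sigma_p(X)$ be the set of those
lying on $p$ distinct irreducible components, and $T_p(X)$ the set of the
others. Put
$$
\cJ_p(X) := \prod\left(\cI_{D_1} + \cdots + \cI_{D_p}\right),
$$
where the product runs over all sets of $p$ distinct components of $X$.
\end{definition}

No point lies on more than $p$ components. So $\cJ_p(X)$ is the unit ideal off
$\Sigma_p(X)$, and at a point of $\Sigma_p(X)$ it is generated by the equations
$f_1,\ldots,f_p$ of the components through that point, each of which has order
one.

\begin{lemma}\label{lem:char}
\begin{enumerate}
\item Each component of $X$ has locally constant order on
$\Sigma_p(X)\cup T_p(X)$. Both $\Sigma_p(X)$ and $T_p(X)$ are closed.
\item No point of $T_p(X)$ is snc. A point $a \in \Sigma_p(X)$ is snc if and
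only if $\rk_a(Z,E,\cJ_p(X),1) \geq p$.
\item Let $\s$ be a blowing-up with smooth centre
$C \subset \Sigma_p(X)\cup T_p(X)$ and exceptional divisor $F$. Then the strict
transform $X'$ has ideal $\cI_F^{-p}\s^*\cI_X$ and order at most $p$, and
$$
\s(\Sigma_p(X')) \subset \Sigma_p(X), \qquad \s(T_p(X')) \subset T_p(X).
$$
If $C \subset \Sigma_p(X)$, then $\cJ_p(X') = \cI_F^{-1}\s^*\cJ_p(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The orders of the components are upper semicontinuous. Their sum, with
multiplicities, is constant on the closed set $\Sigma_p(X)\cup T_p(X)$. So each
is locally constant there, and so is the number of components through a point.

(2) At an snc point, the order is the number of components. At
$a\in\Sigma_p(X)$, both conditions say that $f_1,\ldots,f_p$ are linearly
independent in $L_a$.

(3) The formula for the ideal of $X'$ holds because $X$ has order $p$ along $C$.
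Let $a = \s(a')$. Each component $D$ has locally constant order on $C$, so the
usual computation in a chart gives $\ord_{a'}D' \leq \ord_a D$. Hence
$\ord_{a'}X' \leq p$. If $\ord_{a'}X' = p$, then all these inequalities are
equalities. In that case $\ord_aX = p$, and equally many components pass through
$a$ and $a'$. This gives the inclusions. Over $a \in C\cap\Sigma_p(X)$, the
strict transforms of the components have equations $(f_i\circ\s)/y$, where $y$
is an equation of $F$. This gives the last formula; both sides are the unit
ideal wherever one of these functions is a unit.
\end{proof}

\section{Raising the rank}\label{sec:raise}
The next theorem concerns an arbitrary ideal. We prove the case $p=1$ first,
then show that the choice of a maximal contact hypersurface does not matter, and
deduce the general case by induction.

\begin{theorem}\label{thm:rank}
For each $p \geq 1$, there is a functorial rule $R_p$ which assigns to every
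$\ucI = (Z,E,\cI,1)$ an admissible sequence such that:
\begin{enumerate}
\item the current transform has rank $<p$ at every point of each centre;
\item the final transform has rank $\geq p$ at every point of its cosupport.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:one}
Theorem \ref{thm:rank} holds for $p=1$.
\end{lemma}

\begin{proof}
We use induction on $\dim Z$. First blow up the union of the components of $Z$
on which $\cI = 0$; the rank is zero there. This settles dimension zero. In
positive dimension, two more steps follow.
\smallskip

\noindent
\emph{Step 1.} Take the sequence given by Theorem \ref{thm:marked} for
$(Z,E,\cI,2)$, and follow each of its blowings-up $\s$ by the blowing-up of the
exceptional divisor $F$ of $\s$. On the centre of $\s$ the ideal has order
$\geq 2$, and hence rank zero. Its transform $\cI_F^{-1}\s^*\cI$ (with $d=1$) is
contained in $\cI_F$. Since $F$ is a member of $E'$, it is an admissible centre
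on which the rank is zero. Blowing up $F$ changes neither $Z'$ nor $E'$, and
gives the ideal $\cI_F^{-2}\s^*\cI$. This is the transform with $d=2$, so the
process can continue. At the end, the ideal has order at most one everywhere.
\smallskip

\noindent
\emph{Step 2.} Write $(Z,E,\cI,1)$ again for the result of Step 1, and let
$H_1,\ldots,H_r$ be the members of $E$. For $i=1,\ldots,r$ in turn, restrict the
current marked ideal to the strict transform of $H_i$, apply $R_1$ in dimension
$\dim Z-1$, and perform the induced sequence. By Lemma \ref{lem:restr}, the rank
is zero on the centres, and is afterwards positive at all points of the
cosupport on the strict transform of $H_i$. Later centres therefore miss this
hypersurface, and the rank stays positive there.

It remains to consider a point $a$ of the final cosupport lying on none of the
strict transforms of the $H_i$. At its image in $Z$, the ideal $\cI$ has order
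one. So $(U,\emptyset,\cI|_U,1)$ has a maximal contact hypersurface $N$, for
some neighbourhood $U$ of that image. Over $U$, the sequence of Step 2 is
admissible for this marked ideal too, since we have only forgotten the $H_i$. By
Lemma \ref{lem:restr}, the strict transform of $N$ is a maximal contact
hypersurface for its final transform. The two final transforms agree near $a$,
so the rank at $a$ is positive.
\smallskip

The recipe is the same in every dimension. The initial blowing-up and Step 1
commute with any smooth morphism $W \to Z$. So does Step 2, by induction on
$\dim Z$.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $R$ be any functorial rule assigning admissible sequences to marked ideals
with $d=1$. If $N$ and $\tN$ are maximal contact hypersurfaces for
$\ucI = (Z,E,\cI,1)$, then $R(\ucI|_N)$ and $R(\ucI|_{\tN})$ induce the same
sequence on $Z$.
\end{lemma}

\begin{proof}
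Let $Y$ be the subscheme defined by $\cI$; it is a subscheme of both $N$ and
$\tN$. All centres lie over $Y$. By functoriality, we may therefore replace $Z$
by a finite disjoint union of \'etale neighbourhoods covering $Y$. We use this
to arrange that
\begin{itemize}
\item[$(*)$] there is a retraction $\pi: Z \to N$ whose restriction
$\psi: \tN \to N$ is \'etale and satisfies $\psi^*(\ucI|_N) = \ucI|_{\tN}$.
\end{itemize}
Let $a \in Y$ and $n = \dim Z$. The equations of $N$ and $\tN$ have nonzero
classes in $L_a$. Choose a hyperplane of $L_a$ containing neither, lift a basis
of it, and adjoin the equations of the members of $E$ through $a$. After
shrinking $Z$, these functions define a morphism $z: Z \to \IA^{n-1}$ which is
\'etale on both $N$ and $\tN$, and each member of $E$ has the form $(z_i=0)$.

Pass to $Z\times_{\IA^{n-1}}N$, which is \'etale over $Z$, and let $\pi$ be the
second projection. The inverse image of $N\subset Z$ is $N\times_{\IA^{n-1}}N$.
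The diagonal is open and closed in it, and we delete the rest of it. Then $\pi$
is a retraction, $\psi$ is \'etale, and $\psi^{-1}(E|_N) = E|_{\tN}$ because
$z\circ\pi = z$. The inclusion $Y \subset \psi^{-1}(Y)$ is a section of an
\'etale morphism, hence an open immersion. Deleting the closed set
$\psi^{-1}(Y)\setminus Y$, which misses $N$, we get $(*)$.

By functoriality, $R(\ucI|_{\tN})$ is now the pull-back of $R(\ucI|_N)$ by
$\psi$. No step is lost, since the image of $\psi$ contains $Y$. So $\psi$ lifts
to morphisms $\psi_j: \tN_j \to N_j$ between the two sequences, and the centres
satisfy $\tC_j = \psi_j^{-1}(C_j)$. Assume inductively that the induced
sequences agree as far as $Z_j$, and that there is a retraction
$\pi_j: V_j \to N_j$ of a neighbourhood of $N_j$ in $Z_j$ which agrees with
$\psi_j$ on $V_j\cap\tN_j$. Both $C_j$ and $\tC_j$ lie in the cosupport of the
current transform, hence in $N_j\cap\tN_j$, where $\psi_j$ is the identity.
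Therefore $\tC_j = C_j$.

To construct $\pi_{j+1}$, let $\cK \subset \cO_{N_j}$ be the ideal of $C_j$. On
$V_j$ we have $\cI_{C_j} = \cI_{N_j} + \pi_j^*\cK$. Pulling back by $\s_{j+1}$,
with exceptional divisor $F$, gives
$$
\cI_F = \cI_F\cdot\cI_{N_{j+1}} + (\pi_j\circ\s_{j+1})^*\cK .
$$
By Nakayama's lemma, the last term equals the invertible ideal $\cI_F$ on a
neighbourhood $V_{j+1}$ of $N_{j+1}$. By the universal property of blowing up,
$\pi_j\circ\s_{j+1}$ lifts to $\pi_{j+1}: V_{j+1} \to N_{j+1}$. Uniqueness of
such lifts shows that $\pi_{j+1}$ restricts to the identity on $N_{j+1}$, and to
$\psi_{j+1}$ on $V_{j+1}\cap\tN_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $p \geq 2$, and assume that $R_{p-1}$ has been constructed. The sequence
$R_p(\ucI)$ begins with $R_1(\ucI)$. After this, $Z$ is covered by finitely many
open sets, each with a maximal contact hypersurface (off the cosupport, take the
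empty one). Let $U$ be their disjoint union, and $N \subset U$ the union of
these hypersurfaces. By Lemma \ref{lem:restr}, the sequence on $U$ induced by
$R_{p-1}(\ucI|_N)$ satisfies (1) and (2).

Its two pull-backs to $U\times_Z U$ are induced by $R_{p-1}$ on the two inverse
images of $N$. No step is lost in either, since the projections are surjective.
By Lemma \ref{lem:indep}, they agree step by step. So the successive centres
patch to give a sequence on $Z$, which completes $R_p(\ucI)$.

Since $R_1$ is functorial, it remains to check functoriality of this second
part. Let $\vp: W \to Z$ be smooth, and let $N_W \subset U_W$ be any choice as
above for $\vp^*\ucI$. By Lemma \ref{lem:indep}, applied to the inverse images
of $N_W$ and $N$, the sequences on $W$ and $Z$ have the same pull-back to
$U_W\times_Z U$. This variety is smooth and surjective over $W$, so the sequence
on $W$ is the pull-back of that on $Z$. Taking $\vp$ to be the identity shows
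that the choices do not matter.
\end{proof}

\section{Algorithm for the main theorem}\label{sec:alg}
We now prove Theorem \ref{thm:main}, for any effective divisor $X$. Assume at
first that $E$ is ordered; we remove this assumption at the end. Successive
transforms are denoted by the same letters.

Let $p \geq 1$, and suppose that $X$ has order at most $p$ at every non-snc
point. This holds initially for large $p$. The non-snc locus $B$ is closed in
$Z$ and contained in the open set $U := \{a: \ord_aX \leq p\}$. A sequence on
$U$ which satisfies condition (2) of the theorem has all its centres over $B$,
so it extends to $Z$ by the identity over $Z\setminus B$. We may therefore work
on $U$, where Lemma \ref{lem:char} applies. There are two steps.
\smallskip

\noindent
(A) Apply Theorem \ref{thm:marked} to the restriction of $(U,E,\cI_X,p)$ to
$U\setminus\Sigma_p(X)$. The centres lie over the closed set $T_p(X)$, so the
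sequence extends to $U$. By Lemma \ref{lem:char}(3), each centre lies in $T_p$
of the current strict transform, and hence contains no snc point. At the end,
$T_p(X) = \emptyset$.
\smallskip

\noindent
(B) Apply $R_p$ to $(U,E,\cJ_p(X),1)$. By Lemma \ref{lem:char}(3), $T_p(X)$
stays empty, and the transform of the ideal is always $\cJ_p$ of the current
strict transform. By Lemma \ref{lem:char}(2) and Theorem \ref{thm:rank}, the
centres contain no snc point, and at the end every point of $\Sigma_p(X)$ is
snc.
\smallskip

Every non-snc point now has order at most $p-1$. We repeat (A) and (B) with
$p-1,\ldots,1$ in place of $p$. All centres lie in the current $X$ and are snc
with respect to the current $E$. In particular, points outside $X$ are always
snc, so no non-snc point is left at the end. This proves (1) and (2).
\smallskip

\noindent
\emph{Functoriality.} Let $\vp$ be smooth. The hypothesis on $\vp$ in (3) says
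that, for each component $D$ of $X$, the irreducible components of $\vp^{-1}(D)$
are pairwise disjoint. Strict transform commutes with smooth pull-back and
preserves disjointness, so the hypothesis persists after each blowing-up. It
implies that the equations of the components through $\vp(b)$ pull back to those
of the components through $b$. Since $\vp$ also preserves orders, the formation
of $U$, $\Sigma_p(X)$ and $\cJ_p(X)$ commutes with $\vp$. Hence so do (A) and
(B), by Theorems \ref{thm:marked} and \ref{thm:rank}. Both steps are empty when
there is no point of order $p$, so we may start with the same large $p$ on
source and target. This proves (3).
\smallskip

\noindent
\emph{Unordered $E$.} Apply the preceding construction to the pair
$(\Delta,\emptyset)$, where $\Delta := X + \sum_{H\in E}H$. Let
$G_j \subset E_j$ consist of the members created by the blowings-up. The pairs
$(\Delta_j,G_j)$ and $(X_j,E_j)$ have the same snc points, by Definitions
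\ref{def:snc}, so (1) and (2) hold.

Assume inductively that $E_j$ is an snc divisor. By Lemma \ref{lem:char}(1) for
$\Delta_j$, a member of $E_j\setminus G_j$ through a point of $C_j$ contains
$C_j$ near that point. As $C_j$ is snc with respect to $G_j$, Lemma
\ref{lem:centre} shows that it is snc with respect to $E_j$. So $E_{j+1}$ is an
snc divisor. Also $C_j \subset X_j$, because $(X_j,E_j)$ is snc outside $X_j$.
Finally, the disjointness hypothesis on $\vp$ is automatic for a smooth
component $D$, so it passes from $X$ to $\Delta$, and (3) holds. Theorem
\ref{thm:main} is proved. \hfill\qedsymbol

\begin{example}\label{ex:final}
We run the algorithm on the two surfaces in $\IA^3$ considered in
\cite[Examples 2.2, 5.2]{BDMV}, with $E=\emptyset$.

For $X = (x(x+yz)=0)$, we have $T_2(X)=\emptyset$ and $\cJ_2(X) = (x,yz)$. The
whole sequence consists of the two blowings-up of Example \ref{ex:rank}.

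For $X = (z^3+xy=0)$, step (A) with $p=2$ blows up the origin. The only non-snc
point is then the origin of the chart $(xz,yz,z)$, where $X_1 = (z+xy=0)$ and
the exceptional divisor is $H = (z=0)$. Step (B) with $p=1$ restricts to $H$ and
finds the ideal $(xy)$. It blows up the origin, and then the exceptional curve
on the strict transform of $H$. The latter is $(x=z=0)$ in the chart
$(x,xy,xz)$. Thus the cleaning blowing-up of \cite{BDMV} appears here as the
extra blowing-up inserted in Step 1 of Lemma \ref{lem:one}.
\end{example}

\begin{thebibliography}{BDMV14}

\bibitem[AT26]{AT}
D. Abramovich and M. Temkin, \emph{Partial desingularization up to
normal-crossings in characteristic 0 and 2}, arXiv:2602.15612 (2026).

\bibitem[BBB26]{BBB}
A. Belotto da Silva, F. Bernard and E. Bierstone, \emph{Formal splitting and
stack-theoretic normal crossings desingularization}, arXiv:2603.19365 (2026).

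\bibitem[BDMV14]{BDMV}
E. Bierstone, S. Da Silva, P.D. Milman and F. Vera Pacheco,
\emph{Desingularization by blowings-up avoiding simple normal crossings}, Proc.
Amer. Math. Soc. \textbf{142} (2014), 4099--4111. Numbering as in
arXiv:1206.5316.

\bibitem[BM97]{BMinv}
E. Bierstone and P.D. Milman, \emph{Canonical desingularization in
characteristic zero by blowing up the maximum strata of a local invariant},
Invent. Math. \textbf{128} (1997), 207--302.

\bibitem[BM08]{BMfunct}
E. Bierstone and P.D. Milman, \emph{Functoriality in resolution of
singularities}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 609--639.

\bibitem[BM12]{BMmin}
E. Bierstone and P.D. Milman, \emph{Resolution except for minimal singularities
I}, Adv. Math. \textbf{231} (2012), 3022--3053.

\bibitem[BV01]{BrV}
A. Bravo and O. Villamayor U., \emph{A strong desingularization theorem},
arXiv:math/0104001 (2001).

\bibitem[Kol07]{Kobook}
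J. Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math.
Studies, vol. 166, Princeton Univ. Press, 2007.

\bibitem[Kol08]{Kolog}
J. Koll\'ar, \emph{Semi log resolutions}, arXiv:0812.3592 (2008).

\bibitem[Sza94]{Sz}
E. Szab\'o, \emph{Divisorial log terminal singularities}, J. Math. Sci. Univ.
Tokyo \textbf{1} (1994), 631--639.

\bibitem[W{\l}o05]{W}
J. W{\l}odarczyk, \emph{Simple Hironaka resolution in characteristic zero}, J.
Amer. Math. Soc. \textbf{18} (2005), 779--822.

\bibitem[W{\l}o26]{Wnc}
J. W{\l}odarczyk, \emph{Resolution except for the normal-crossing locus and
Galois actions}, arXiv:2602.14266 (2026).

\end{thebibliography}

\end{document}
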